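\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\QED}{\hfill $\square$\medskip}
\newcommand{\PQED}{\hfill $\triangle$\smallskip}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\pfof}[1]{\noindent{\bf Proof of Theorem \ref{#1}. }}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{IntroThm}{Theorem}
\newtheorem{IntroDef}[IntroThm]{Definition}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\lar}{\longrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\gm}{\Gamma_{\m}}
\newcommand{\grm}{\operatorname{gr}_{\m}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\bdeg}{bdeg}
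\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\hdil}{hdil}

\title{\bf Generic Freeness, the Extremal Cohomological Degree\\ and Linear Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gunston proved that there is a cohomological degree, $\bdeg(-)$, which is
unchanged by generic regular hyperplane sections, and that $\bdeg(M)$ is the
number of generators of $M$ exactly when $\grm(M)$ has a linear resolution.
We give a short proof of both statements, over any Noetherian local ring with
infinite residue field. It uses generic freeness, the Artin-Rees lemma and the
Koszul complex, and it needs no duality, no completion and no previously
constructed cohomological degree. A separate final section shortens the proof
of his companion theorem on the homological Dilworth number.
\end{abstract}

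\section*{Introduction}

Counting generators can detect a linear resolution.

\bigskip

Throughout, $(R,\m)$ is a Noetherian local ring with infinite residue field
$k$, or a homogeneous algebra over an infinite field $k$. Modules are finitely
generated, and graded in the second case. We write $\nu(M)$, $\ell(M)$ and
$\deg(M)$ for the number of generators, the length and the multiplicity of $M$.
The largest submodule of finite length is $\gm(M)$, and $\ov M=M/\gm(M)$.

A Cohen-Macaulay module satisfies $\nu(M)\le\deg(M)$. Brennan, Herzog and
Ulrich \cite{BHU} recognized the case of equality as the one in which
$\grm(M)$ has a linear resolution over a polynomial ring. For other modules
the inequality can fail. The following substitutes for the multiplicity were
defined in \cite{DGV}, on the model of the homological degree $\hdeg(-)$ of
Vasconcelos \cite{V}.

\begin{IntroDef}\label{def}
A real-valued function $\Deg(-)$ of isomorphism classes of modules is a
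{\em cohomological degree} if
\begin{enumerate}
\item[{\rm (D1)}] $\Deg(M)=\ell(\gm(M))+\Deg(\ov M)$ for all $M$;
\item[{\rm (D2)}] $\Deg(M)\ge\Deg(M/xM)$ for generic $x\in\m$, whenever
$\depth(M)>0$;
\item[{\rm (D3)}] $\Deg(M)=\deg(M)$ whenever $M$ is Cohen-Macaulay.
\end{enumerate}
\end{IntroDef}

Yoshida \cite{Y} showed that $\nu(M)=\hdeg(M)$ forces $\grm(M)$ to have a
linear resolution. Gunston \cite{G} extended this to all cohomological degrees,
and constructed one for which the converse is also true. His result comes in
two parts \cite[Theorems 3.1.2 and 3.3.1]{G}, and our purpose is to give a
simpler proof of both.

\begin{IntroThm}\label{A}
Exactly one cohomological degree, $\bdeg(-)$, has equality in {\rm (D2)} for
all modules of positive depth. It is the smallest cohomological degree.
\end{IntroThm}

\begin{IntroThm}\label{B}
Each of the equalities $\nu(M)=\bdeg(M)$ and $\nu(M)=\bdeg(\grm(M))$ holds if
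and only if $\grm(M)$ has a linear resolution.
\end{IntroThm}

The proof of Theorem \ref{A} in \cite{G} starts from the theorem that
$\hdeg(-)$ is a cohomological degree. It then uses local duality, iterated
$\Ext$ modules and Rees sequences to interchange two hyperplanes
\cite[3.1.4--3.1.19]{G}. Nagel \cite{N} and Nagel and R\"omer \cite{NR}, who
study $\bdeg(-)$ for graded modules, refer to \cite{G} for its existence, and
we know of no other proof for local rings.

In Section \ref{exist} we define $\bdeg(M)$ directly. Alternately remove the
finite length part of $M$ and cut by a hyperplane, and add up the lengths
removed. Carrying this out once with indeterminate coefficients shows that the
sum is generically constant, and the axioms follow. The only tool is that
generic specialization is exact. This principle is familiar: see the appendix
of Watanabe \cite{W} for lengths modulo a general element, and \cite{NT,CCS}
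for specialization of modules and of local cohomology in other settings. We
prove the version that we need.

In Section \ref{linear} we prove Theorem \ref{B}, by showing that each of the
two operations respects linearity in both directions. The argument in \cite{G}
follows Yoshida in adapting an intersection lemma of St\"uckrad and Vogel
\cite[Lemma 2.4.4]{G}, and it needs the inequality
$\bdeg(M)\le\bdeg(\grm(M))$ for the converse. We use neither. Instead we
observe that the kernel of $\grm(M)/x^*\grm(M)\to\grm(M/xM)$ is zero in degrees
$0$ and $1$, and so is zero altogether if the target is linear. That linearity
lifts from $M/xM$ to $M$ can also be deduced, over a regular ring mapping onto
$\hat R$, from a theorem of Iyengar and R\"omer \cite[Theorem 2.13]{IR}, which
they prove using linear parts of minimal resolutions.

The proofs of Theorems \ref{A} and \ref{B} are complete at the end of Section
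\ref{linear}. Section \ref{dilworth} is a supplement, in which the same method
gives the linear resolution theorem for the homological Dilworth number
\cite[Theorem 4.6.1]{G}. We do not discuss the numerical bounds in \cite{G}.

\section{Preliminaries}\label{prelim}

This section fixes conventions and proves two standard lemmas.

We may take $R$ to be local. Indeed, if $R$ is homogeneous, then localizing at
$\m$ does not change $\nu$, $\deg$, $\depth$, $\gm$ or $\grm$, and $\m/\m^2$ is
the space of linear forms. So we can put $\bdeg(M)=\bdeg(M_\m)$; the induction
which proves minimality and uniqueness below applies to graded modules as it
stands. We ignore the trivial case $\m=0$.

Write $x^*$ for the class in $\m/\m^2$ of $x\in\m$. A statement holds for
{\em generic} $x_1,\ldots,x_d$ if it holds whenever $(x_1^*,\ldots,x_d^*)$ lies
in a certain nonempty Zariski-open subset of $(\m/\m^2)^d$. As $k$ is infinite,
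finitely many such conditions can be imposed together. By Nakayama's lemma, a
generic $x$ lies outside any given ideal which does not contain $\m$. Avoiding
associated primes, we see that a generic $x$ is regular on $\ov M$, and
likewise that the annihilator of $x^*$ in $\grm(M)$ has finite length.

Let $S=\Sym_k(\m/\m^2)$, a polynomial ring in $n=\nu(\m)$ variables. Let $G$ be
a graded $S$-module generated in degree $0$, such as $\grm(M)$. We call $G$
{\em linear} if it has a linear resolution, that is, if $\Tor_i^S(k,G)_j=0$ for
$j\ne i$. The zero module is linear.

\begin{Lemma}\label{graded}
Let $G$ be as above.
\begin{enumerate}
\item If $E\subseteq G$ is a graded submodule of finite length, then $G$ is
linear if and only if $E\subseteq G_0$ and $G/E$ is linear.
\item If $z\in S_1$ is regular on $G$, then $G$ is linear if and only if $G/zG$
is linear.
\end{enumerate}
\end{Lemma}

\pf (1): The Koszul complex shows that $k$ is linear and that $\Tor_n^S(k,G)$
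is the socle of $G$, shifted by $n$. The top component of $E$ lies in the
socle, so if $G$ is linear then $E\subseteq G_0$. And if $E\subseteq G_0$, then
$E$ is a sum of copies of $k$ and $G\cong E\oplus G/E$. \PQED

(2): Since $z$ annihilates $\Tor^S(k,G)$, there are exact sequences
\[
0\lar\Tor_i^S(k,G)_j\lar\Tor_i^S(k,G/zG)_j\lar\Tor_{i-1}^S(k,G)_{j-1}\lar0.
\]
\QED

The next lemma is the usual computation with a superficial element; compare
\cite{S}.

\begin{Lemma}\label{superficial}
Let $M\neq 0$ have positive depth and let $G=\grm(M)$. For generic $x$, we have
$\deg(M/xM)=\deg(M)$, and the kernel $K$ of the natural surjection
$G/x^*G\to\grm(M/xM)$ satisfies
\[
K_0=K_1=0,\qquad \ell(K)=\ell([0:x^*]_G)<\infty .
\]
\end{Lemma}

\pf Both modules are $M/\m M$ in degree $0$ and $\m M/(xM+\m^2M)$ in degree
$1$, so $K_0=K_1=0$.

Choose $c$ such that $x^*$ is injective on $G_i$ for $i\ge c$. Let $j\gg0$ and
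suppose $xu\in\m^{j+1}M$. By Artin-Rees, $xu\in x\m^cM$. As $x$ is regular,
$u\in\m^cM$, and then $u\in\m^jM$ by the choice of $c$. Thus multiplication by
$x$ embeds $M/\m^jM$ in $M/\m^{j+1}M$, and the length of the cokernel is
\[
\sum_{i\le j}\dim_k\grm(M/xM)_i=\dim_kG_j .
\]
This gives $\deg(M/xM)=\deg(M)$. Counting dimensions for the maps
$x^*:G_{i-1}\to G_i$ gives, for $j\gg0$,
\[
\sum_{i\le j}\dim_k(G/x^*G)_i=\dim_kG_j+\ell([0:x^*]_G).
\]
The difference of the two equations is the formula for $\ell(K)$. \QED

\section{Construction of the Extremal Cohomological Degree}\label{exist}

Here is Theorem \ref{A} in the form in which we prove it.

\begin{Theorem}\label{existence}
There is a unique cohomological degree $\bdeg(-)$ such that, for every $M$ of
positive depth,
\begin{equation}\label{cut}
\bdeg(M)=\bdeg(M/xM)\qquad\mbox{for generic }x.
\end{equation}
Its values are natural numbers, and $\bdeg(M)\le\Deg(M)$ for every $M$ and
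every cohomological degree $\Deg(-)$.
\end{Theorem}

We use Grothendieck's generic freeness lemma \cite[Theorem 14.4]{E}: {\em if
$B$ is a Noetherian domain and $F$ is a finitely generated module over a
finitely generated $B$-algebra, then $F_f$ is free over $B_f$ for some nonzero
$f\in B$.}

Let $A=R[t]=R[t_1,\ldots,t_s]$. For $a\in R^s$ and a finitely generated
$A$-module $N$, put
\[
R_a=A/(t_1-a_1,\ldots,t_s-a_s)\cong R,\qquad N_a=N\otimes_AR_a .
\]
``For generic $a$'' means for all $a$ whose residue class lies in a certain
nonempty open subset of $k^s$. As before, $\gm(N)$ consists of the elements
killed by a power of $\m$, and $\ov N=N/\gm(N)$.

\begin{Lemma}\label{exact}
If $N'\subseteq N$ are finitely generated $A$-modules, then $N'_a\to N_a$ is
injective for generic $a$.
\end{Lemma}

\pf Let $C=N/N'$ and $F_j=\m^jC/\m^{j+1}C$. The module $\bigoplus_jF_j$ is
finitely generated over the $k[t]$-algebra $\grm(R)[t]$. By generic freeness,
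there is one nonzero $f\in k[t]$ such that every $(F_j)_f$ is projective over
$k[t]_f$. Let $a$ have residue class $\alpha$ with $f(\alpha)\ne0$. The Koszul
complex on $t-a$ resolves $R_a$, so
\[
\Tor_1^A(F_j,R_a)=H_1(t-\alpha;F_j)=\Tor_1^{k[t]}(F_j,k[t]/(t-\alpha))=0 .
\]
Hence $\Tor_1^A(C/\m^jC,R_a)=0$ for all $j$, and the sequence
\[
0\lar N'/(N'\cap\m^jN)\lar N/\m^jN\lar C/\m^jC\lar0
\]
remains exact after tensoring with $R_a$. The kernel of $N'_a\to N_a$ therefore
lies in the image of $N'\cap\m^jN$, for every $j$. By Artin-Rees it lies in
$\bigcap_i\m^iN'_a$. This is zero, because $N'_a$ is a finitely generated
module over the local ring $R$. \QED

Fix a minimal generating set $y_1,\ldots,y_n$ of $\m$.

\begin{Lemma}\label{torsion}
Let $N$ be a finitely generated $A$-module. For generic $a$, we have
$\ov{N_a}\cong(\ov N)_a$, and $\ell(\gm(N_a))$ does not depend on $a$.
\end{Lemma}

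\pf Let $T=\gm(N)$ and $W=\ov N$. The map $W\to W^n$ given by
$w\mapsto(y_1w,\ldots,y_nw)$ is injective. By Lemma \ref{exact}, for generic
$a$ the map $W_a\to W_a^n$ is injective, so that $\gm(W_a)=0$, and
\[
0\lar T_a\lar N_a\lar W_a\lar0
\]
is exact. Since a power of $\m$ kills $T$, it follows that $\gm(N_a)=T_a$ and
$\ov{N_a}=W_a$.

Applying Lemma \ref{exact} to the finitely many inclusions
$\m^{j+1}T\subseteq\m^jT$, we get
$\ell(T_a)=\sum_j\dim_k(\m^jT/\m^{j+1}T)_a$. For generic $a$, the $j^{th}$ term
is the rank of the $k[t]$-module $\m^jT/\m^{j+1}T$. \QED

Given an $R$-module $M$ and a sequence ${\bf x}=x_1,\ldots,x_d$ in $\m$, define
\[
M^{(0)}=M,\qquad M^{(i)}=\ov{M^{(i-1)}}\big/x_i\ov{M^{(i-1)}},\qquad
\beta({\bf x};M)=\sum_{i=0}^d\ell(\gm(M^{(i)})).
\]

\begin{Lemma}\label{constant}
For fixed $M$ and $d$, the number $\beta({\bf x};M)$ is constant for generic
${\bf x}$.
\end{Lemma}

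\pf Take $A=R[t_{ij}:1\le i\le d,\ 1\le j\le n]$. Define $N^{(0)},\ldots,N^{(d)}$
by the same recursion, starting from $N^{(0)}=M\otimes_RA$ and using
$\sum_jt_{ij}y_j$ in place of $x_i$. Every sequence ${\bf x}$ has the form
$x_i=\sum_ja_{ij}y_j$, and the residues of the $a_{ij}$ are the coordinates of
the $x_i^*$. For generic $a$, Lemma \ref{torsion} and the right exactness of
the tensor product give $(N^{(i)})_a\cong M^{(i)}$, by induction on $i$. By
Lemma \ref{torsion} again, each $\ell(\gm(M^{(i)}))$ is generically constant.
\QED

\pfof{existence} Set $\bdeg(0)=0$. For $M\ne0$ of dimension $d$, let $\bdeg(M)$
be the generic value of $\beta(x_1,\ldots,x_d;M)$. If $d=0$, this is $\ell(M)$.
If $d>0$, then $\dim\ov M=d$ and
$\beta({\bf x};M)=\ell(\gm(M))+\beta({\bf x};\ov M)$. So (D1) holds.

Suppose $M\ne0$ has positive depth. Let $\Omega\subseteq(\m/\m^2)^d$ be a
nonempty open set on which $\beta(-;M)=\bdeg(M)$. A generic $x$ is regular on
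$M$, so that $\dim M/xM=d-1$, and the slice
$\{\eta\;|\;(x^*,\eta)\in\Omega\}$ is a nonempty open subset of
$(\m/\m^2)^{d-1}$. This slice meets the open set which computes $\bdeg(M/xM)$.
For $x_2,\ldots,x_d$ with classes in the intersection,
\[
\bdeg(M)=\beta(x,x_2,\ldots,x_d;M)=\beta(x_2,\ldots,x_d;M/xM)=\bdeg(M/xM).
\]
This proves (\ref{cut}), and with it (D2). Property (D3) follows from
(\ref{cut}) and Lemma \ref{superficial}, by induction on the dimension.

Minimality is the usual induction (see \cite[Lemma 4.2]{N}). Any $\Deg(-)$ is
the length in dimension $0$. If $\dim M>0$ and $x$ is generic, then
\[
\Deg(M)\ge\ell(\gm(M))+\Deg(\ov M/x\ov M)
\ge\ell(\gm(M))+\bdeg(\ov M/x\ov M)=\bdeg(M).
\]
If $\Deg(-)$ also satisfies (\ref{cut}), the same induction gives equality
throughout. \QED

In the terminology of \cite{G}, the open sets in (\ref{cut}) define a notion of
genericity $U$. By minimality, $\bdeg(-)$ is the function called $\bdeg_U(-)$
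there, so we have obtained \cite[Theorem 3.1.2]{G} as stated.

\section{The Linear Resolution Theorem}\label{linear}

We turn to Theorem \ref{B}.

\begin{Theorem}\label{linres}
Every module $M$ satisfies $\nu(M)\le\bdeg(M)$, and these conditions on $M$ are
equivalent:
\begin{enumerate}
\item $\grm(M)$ has a linear resolution;
\item $\nu(M)=\bdeg(M)$;
\item $\nu(M)=\bdeg(\grm(M))$.
\end{enumerate}
\end{Theorem}

We first follow linearity through the two operations which define $\bdeg(-)$.

\begin{Proposition}\label{transfer}
Let $L=\gm(M)$ and $G=\grm(M)$.
\begin{enumerate}
\item $G$ is linear if and only if $L\cap\m M=0$ and $\grm(\ov M)$ is linear.
\item If $M\ne0$ has positive depth and $x$ is generic, then $G$ is linear if
and only if $\grm(M/xM)$ is linear.
\end{enumerate}
\end{Proposition}

\pf (1): The kernel of the surjection $G\to\grm(\ov M)$ is
$\bigoplus_j(L\cap\m^jM)/(L\cap\m^{j+1}M)$. It has finite length, and by
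Krull's intersection theorem it lies in degree $0$ exactly when $L\cap\m M=0$.
Apply Lemma \ref{graded}(1). \PQED

(2): Let $H=\grm(M/xM)$, and consider the exact sequence of Lemma
\ref{superficial},
\[
0\lar K\lar G/x^*G\lar H\lar0 .
\]

Suppose $G$ is linear, and let $E$ be its largest submodule of finite length.
By Lemma \ref{graded}(1), $E\subseteq G_0$ and $G/E$ is linear. Since $x^*$ is
regular on $G/E$, the module $G/(E+x^*G)$ is linear by Lemma \ref{graded}(2).
Now Lemma \ref{graded}(1), applied to the image of $E$ in $G/x^*G$, shows that
$G/x^*G$ is linear. Applied to $K$, it shows that $H$ is linear.

Suppose $H$ is linear. In the exact sequence
\[
\Tor_1^S(k,H)\lar k\otimes_SK\lar k\otimes_S(G/x^*G),
\]
the outer terms are concentrated in degrees $1$ and $0$. So $K$ is generated by
$K_0$ and $K_1$, which are zero. Thus $K=0$, and $x^*$ is regular on $G$ by
Lemma \ref{superficial}. As $G/x^*G=H$ is linear, so is $G$, by Lemma
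\ref{graded}(2). \QED

\pfof{linres} Let $\delta(M)=\bdeg(M)-\nu(M)$ and $L=\gm(M)$. The kernel of
$M/\m M\to\ov M/\m\ov M$ is $L/(L\cap\m M)$, so
\begin{equation}\label{nu}
\nu(M)=\nu(\ov M)+\ell(L)-\ell(L\cap\m M).
\end{equation}
With (D1), this gives
\[
\delta(M)=\ell(L\cap\m M)+\delta(\ov M).
\]
If $\dim M=0$, then $\ov M=0$. If $\dim M>0$, then for generic $x$ the module
$\ov M/x\ov M$ has smaller dimension, and $\delta(\ov M)=\delta(\ov M/x\ov M)$
by (\ref{cut}). By induction on the dimension and Proposition \ref{transfer},
we conclude that $\delta(M)\ge0$, with equality if and only if $\grm(M)$ is
linear. Hence (1) and (2) are equivalent.

Apply this equivalence to the graded $\grm(R)$-module $G=\grm(M)$. Since
$\nu(G)=\nu(M)$ and $G$ is its own associated graded module, (1) and (3) are
equivalent. \QED

Because $\nu(M)\le\bdeg(M)\le\Deg(M)$, we also recover \cite[Theorem 2.4.1]{G}.

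\begin{Corollary}
If $\nu(M)=\Deg(M)$ for some cohomological degree, then $\grm(M)$ has a linear
resolution.
\end{Corollary}

\section{A Supplement on Dilworth Modules}\label{dilworth}

The Dilworth number is $\dil(M)=\sup\{\nu(N)\;|\;N\subseteq M\}$. (For graded
$M$, passing to initial forms shows that graded submodules suffice, so we may
again take $R$ to be local.) Equivalently, $\dil(M)$ is the supremum of the
dimensions of the subquotients of $M$ killed by $\m$. Hence it does not
increase on subquotients, it is subadditive on short exact sequences, and for
modules of finite length it is preserved by the Matlis dual $(-)^\vee$.

Completing if necessary, write $R$ as a quotient of a Gorenstein local ring $P$
of dimension $p$, and let $D_i(M)=\Ext_P^{p-i}(M,P)$. We use the standard facts
that $\dim D_i(M)\le i$, that $D_i(M)=0$ for $i>\dim M$, and that
$D_0(M)\cong\gm(M)^\vee$; see \cite[Sections 3.5 and 8.1]{BH}. Gunston defines
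$\hdil(M)=\dil(M)$ in dimension $0$, and
\[
\hdil(M)=\deg(M)+\sum_{i=0}^{d-1}\binom{d-1}{i}\hdil(D_i(M))
\]
in dimension $d>0$. His theorem is the following.

\begin{Theorem}\label{dilthm}
If $\nu(M)=\hdil(M)$ and $\m\gm(M)=0$, then $\grm(M)$ has a linear resolution.
\end{Theorem}

Lemmas \ref{subadd} and \ref{dilcut} below come from \cite{G}, where they are
modelled on \cite{V}; we include their proofs. The savings come from
Proposition \ref{transfer} and from Lemma \ref{chain}, whose proof replaces the
long argument of \cite[Lemma 4.3.3]{G}.

Since $D_i(M)\cong D_i(\ov M)$ for $i\ge1$, we have
\begin{equation}\label{hsplit}
\hdil(M)=\dil(\gm(M))+\hdil(\ov M).
\end{equation}
If $\dim M\le1$, then $\ov M$ is Cohen-Macaulay, and this reads
$\hdil(M)=\dil(\gm(M))+\deg(\ov M)$. For a submodule $N$ of such an $M$, it
follows that
\begin{equation}\label{dimone}
\nu(N)\le\hdil(N)\le\hdil(M);\qquad\mbox{in particular, }\dil(M)\le\hdil(M).
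\end{equation}

\begin{Lemma}\label{subadd}
If $0\to M'\to M\to M''\to0$ is exact and $M'$ or $M''$ has finite length, then
$\hdil(M)\le\hdil(M')+\hdil(M'')$.
\end{Lemma}

\pf Left exactness gives $\dil(\gm(M))\le\dil(\gm(M'))+\dil(\gm(M''))$. If $M'$
has finite length, then $\ov M\cong\ov{M''}$, and we are done by
(\ref{hsplit}). If $M''$ has finite length, then $\ov{M'}$ has finite colength
in $\ov M$. These two modules have the same dimension, the same degree and the
same $D_i$ for $i\ne1$, while $D_1(\ov M)\subseteq D_1(\ov{M'})$. So
$\hdil(\ov M)\le\hdil(\ov{M'})$ by (\ref{dimone}), and we are again done by
(\ref{hsplit}). \QED

\begin{Lemma}\label{dilcut}
For generic $x$, we have $\hdil(M/xM)\le\hdil(M)$. If equality holds and $M$
has positive depth and dimension at least $2$, then
$\dil(\gm(M/xM))=\hdil(D_1(M))$.
\end{Lemma}

\pf We induct on $d=\dim M$, the case $d=0$ being clear. With $L=\gm(M)$, the
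sequence $0\to L/xL\to M/xM\to\ov M/x\ov M\to0$ is exact. So by Lemma
\ref{subadd} and (\ref{hsplit}) we may assume $\depth(M)>0$. Let $N=M/xM$. If
$d=1$, then $\dil(N)\le\ell(N)=\deg(M)=\hdil(M)$. If $d\ge2$, write
$D_i=D_i(M)$ and $h_i=\hdil(D_i)$. For $0\le i\le d-2$ there are exact
sequences
\[
0\lar D_{i+1}/xD_{i+1}\lar D_i(N)\lar[0:x]_{D_i}\lar0,
\]
with $[0:x]_{D_i}\subseteq\gm(D_i)$. By Lemma \ref{subadd}, (\ref{hsplit}) and
induction, $\hdil(D_i(N))\le h_{i+1}+h_i$. Multiplying by $\binom{d-2}{i}$,
summing, and using $\deg(N)=\deg(M)$, we get $\hdil(N)\le\hdil(M)$. If equality
holds, then it holds in the term $i=0$, which says that $\dil(\gm(N))=h_1$.
\QED

By induction on the dimension, it follows that $\nu(M)\le\hdil(M)$ for every
$M$.

\begin{Lemma}\label{chain}
Let $E$ have finite length. For generic $x$, if $\nu([0:x]_E)\ge\dil(E)$, then
$\m\,[0:x]_E=0$.
\end{Lemma}

\pf Let ${\cal L}$ be the set of submodules $N$ of $E$ with $\nu(N)=\dil(E)$.
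As noted in \cite[Lemma 4.2.6]{G}, ${\cal L}$ is closed under sums and
intersections, because $\nu(N)+\nu(N')\le\nu(N\cap N')+\nu(N+N')$. Take a
maximal chain $N_0\subset\cdots\subset N_r$ in ${\cal L}$. Then $N_0$ and $N_r$
are the least and greatest members of ${\cal L}$. Since
$\ell(\m N_i)=\ell(N_i)-\dil(E)$, we have $\m N_i\not\subseteq\m N_{i-1}$. So a
generic $x$ satisfies $xN_i\not\subseteq\m N_{i-1}$ for $1\le i\le r$, and it
satisfies $xN_0\ne0$ unless $\m N_0=0$.

Suppose that $Z=[0:x]_E$ is in ${\cal L}$. The module $N_{i-1}+(Z\cap N_i)$
belongs to ${\cal L}$ and lies between $N_{i-1}$ and $N_i$. It is not $N_i$,
since $x$ maps it into $\m N_{i-1}$. Hence $Z\cap N_i\subseteq N_{i-1}$ for
each $i\geq 1$, and so $Z=N_0$. Thus $xN_0=0$, which forces $\m Z=0$. \QED

\pfof{dilthm} We induct on $d=\dim M$. Let $L=\gm(M)$. Since $\m L=0$, we have
$\dil(L)=\ell(L)$, and (\ref{nu}) and (\ref{hsplit}) give
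\[
0=\ell(L\cap\m M)+\bigl(\hdil(\ov M)-\nu(\ov M)\bigr).
\]
Both terms must vanish. By Proposition \ref{transfer}(1), we may therefore
assume that $M$ is nonzero and of positive depth. Let $x$ be generic and let
$N=M/xM$. By Lemma \ref{dilcut}, $\nu(N)=\hdil(N)=\hdil(M)$. By induction and
Proposition \ref{transfer}(2), it is enough to show that $\m\gm(N)=0$. If
$d=1$, this holds because $\ell(N)=\deg(M)=\nu(N)$.

Let $d\ge2$ and $D=D_1(M)$. Comparing $\nu(N)\le\nu(\gm(N))+\nu(\ov N)$ with
(\ref{hsplit}), and then using Lemma \ref{dilcut} and (\ref{dimone}), we find
\[
\nu(\gm(N))=\dil(\gm(N))=\hdil(D)\ge\dil(D).
\]
Since $\dim D\le1$, there is a $c$ such that some linear form maps
$\grm(D)_{c-1}$ onto $\grm(D)_c$. Then a generic linear form does so, and
$\m^cD\subseteq xD$ for generic $x$, by Nakayama's lemma. The module
$E=(D/\m^cD)^\vee$ does not depend on $x$, and $\dil(E)\le\dil(D)$. Finally,
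\[
\gm(N)\cong D_0(N)^\vee\cong(D/xD)^\vee\cong[0:x]_E ,
\]
so $\m\gm(N)=0$ by Lemma \ref{chain}. \QED

\end{document}
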